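\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
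\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\tld}[1]{\widetilde{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Smoothable curves and reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, for every prime $p$, smooth curves over number fields with a reduction
modulo $p$ which is geometrically integral but cannot be smoothed in characteristic $p$.
Thus the closure of $\cM_g$ in the stack of all reduced curves over $\Z$ has reducible
fibers. We show that this happens in every genus beyond a fixed power of $\log p$, and
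that the number of components tends to infinity with the genus. The extra components
arise from Brill--Noether loci which exist only in characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we compare two ways of smoothing a reduced curve of characteristic $p$:
over a base of characteristic $p$, and over a base of mixed characteristic. We show that
the second can be possible when the first is not. As a consequence, the irreducibility
theorem of Deligne and Mumford does not extend from stable curves to the stack of all
limits of smooth curves.

\subsection{Motivation}

Let $g\geq 2$, and let $\cU_g$ be the algebraic stack over $\Z$ of proper, geometrically
connected and reduced curves of arithmetic genus $g$. It contains $\cM_g$ as an open
substack. Mumford \cite{Mum75} found by counting moduli that $\cM_g$ is not dense when
$g$ is large, and explicit non-smoothable singularities were studied by Pinkham, Greuel
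and Stevens \cite{Pin74,Gre82,Ste89}. One therefore works with the closure
$\cV_g\subset\cU_g$ of $\cM_g$. This stack is the setting for Smyth's theory of modular
compactifications over $\Z$ \cite{Smy13}.

Over $k=\ovl{\F}_p$ there are now two candidates for the stack of smoothable curves. One
is the fiber $\cV_{g,k}$, and the other is the closure of $\cM_{g,k}$. The second is
irreducible by \cite{DM69} and is a component of the first. They have the same points
exactly when the following question has a positive answer.

\begin{quote}
If a reduced curve over $k$ is a limit of smooth curves of characteristic zero, is it a
limit of smooth curves of characteristic $p$?
\end{quote}

The answer is positive for curves with local complete intersection singularities, since
these are always smoothable. Stable reduction gives some reason to expect it in general:
the given curve is obtained by contracting components of a nodal curve, and the nodal
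curve can be smoothed in characteristic $p$. The difficulty is that the result of the
contraction depends on the total space of the smoothing. On the other hand, a
counterexample cannot be detected by an obstruction which applies equally in mixed
characteristic. To our knowledge, the question has not been decided for any prime.

\subsection{Main results}

Our main theorem gives a negative answer for every prime.

\begin{thm}[Theorem \ref{thm:components}]\label{thm:intro:components}
There is an absolute constant $c$ with the following property. Let $p$ be a prime, let
$N\geq 1$, and let $g\geq(2N\log_2p)^c$. Then $\cV_{g,\ovl{\F}_p}$ has at least $N$
irreducible components besides the closure of $\cM_{g,\ovl{\F}_p}$. The geometric
generic point of each of these $N$ components is an integral curve with one singular
point.
\end{thm}

Here is a more concrete form of the result.

\begin{thm}[Theorem \ref{thm:numberfield}]
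Let $p$ be a prime and $g\geq(2\log_2p)^c$. There are a number field $K$, a prime
$\fp\mid p$ of $K$, and a flat projective curve over $\cO_{K,\fp}$ whose generic fiber
is smooth of genus $g$ and whose geometric special fiber is integral and not smoothable
in characteristic $p$.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The obstruction is local. We obtain reduced curve singularities over $\ovl{\F}_p$
which can be smoothed only in mixed characteristic (Corollary \ref{cor:local}).
\item In a given genus, integral examples exist for only finitely many $p$ (Remark
\ref{rmk:finite}). Theorem \ref{thm:intro:components} shows that these exceptional
primes include every $p$ with $\log_2p\leq\frac12g^{1/c}$. In particular, they are not
bounded by a polynomial in $g$.
\item We do not try to optimize $c$, and we do not determine the smallest genus in which
an example exists. The curves constructed in \S\ref{sec:deg} are not Gorenstein, and we
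leave the Gorenstein case open.
\end{enumerate}
\end{rmk}

\subsection{The admissibility condition}\label{sec:intro:adm}

The input to our construction is a smooth curve with a very special divisor.

\begin{defn}\label{defn:adm}
Let $Z$ be a smooth connected projective curve over an algebraically closed field, let
$E$ be a reduced divisor of degree $n\geq3$ on $Z$, and put $A=\omega_Z(-E)$. We say that
$(Z,E)$ is \emph{admissible} if
\begin{enumerate}
\item $A$ is very ample and $\deg A<n$; and
\item $H^0(Z,\cN(-E))=0$, where $\cN$ is the normal bundle of $Z$ in $\bP(H^0(Z,A))$.
\end{enumerate}
An admissible pair over $k=\ovl{\F}_p$ is \emph{non-liftable} if the embedded curve
$Z\subset\bP(H^0(Z,A))$ is not the special fiber of a flat closed subscheme of
projective space over any discrete valuation ring which is a finite extension of $W(k)$.
\end{defn}

The second condition says that the embedded curve has no first order deformation passing
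through the points of $E$.

\begin{thm}[Theorem \ref{thm:construction}]\label{thm:intro:construction}
Let $(Z,E)$ be a non-liftable admissible pair over $k$, with $Z$ of genus $h$ and $E$ of
degree $n$. For every $g\geq h+n-1$, the stack $\cV_{g,k}$ has an irreducible component
whose geometric generic point is a non-smoothable integral curve with one singular point,
at which it has $n$ branches.
\end{thm}

We now outline the proof. Attach a second smooth curve $D$ to $Z$ along $E$, smooth the
$n$ nodes at the same speed $\tau$, and contract $Z$. The resulting curve $C$ has
normalization $D$. The differentials on $Z$ which vanish along $E$ give differentials on
$C$ with triple poles. Their leading coefficients record the points of $E$ in
$\bP(H^0(Z,A))$, and by admissibility these points determine $Z$ up to finite ambiguity.
The next coefficients record the ratios $\delta/\tau$, where the functions $\delta$ cut
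out the Brill--Noether locus on which $h^0(A)$ keeps its value. So $C$ remembers a point
in the normal cone of that locus, and such curves have $3g-3$ moduli if the locus lies in
characteristic $p$. This is too many for a family of singular curves in the closure of
$\cM_{g,k}$.

The last step is the type of count used in \cite{Mum75}. The limits of canonical systems
on a curve with two components were studied by Esteves and Medeiros \cite{EM02}, following
the method of Eisenbud and Harris \cite{EH86}, and our twists of the dualizing sheaf are
the usual ones in that theory. The relation between singularities with many branches and
points on a canonical curve appears in \cite{Ste89}.

To apply Theorem \ref{thm:intro:construction} we need non-liftable pairs. Vakil
\cite{Vak06} showed that there are smooth curves in projective space which do not lift,
using a method of Fantechi and Pardini \cite{FP96} to pass from a variety to a curve on
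it. We use the same method, keeping track of admissibility and of the genus. Our variety
is the threefold of Achinger and Zdanowicz \cite{AZ17}, with their configuration of lines
replaced by a smaller one of von Staudt type.

\subsection{Outline of the paper}

\S\ref{sec:prelim} contains the criterion for non-smoothability and some standard facts.
\S\ref{sec:nonlift} constructs non-liftable admissible pairs. \S\ref{sec:deg}, which is
independent of \S\ref{sec:nonlift}, proves Theorem \ref{thm:intro:construction}; the main
step is Proposition \ref{prop:recover}. \S\ref{sec:app} combines the two.

\subsection{Notation}

We fix a prime $p$ and write $k=\ovl{\F}_p$ and $W=W(k)$. For a vector space $V$, we write
$\bP(V)$ for the space of one-dimensional quotients. Closures carry the reduced structure.
Constants implied by $O(1)$ are absolute.

A reduced connected projective curve of genus $g$ over an algebraically closed field
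$\Omega$ is \emph{smoothable} if it lies in the closure of $\cM_{g,\Omega}$ in
$\cU_{g,\Omega}$. This condition is insensitive to extension of $\Omega$. For the fact
that $\cU_g$ is algebraic and locally of finite type over $\Z$, see the appendix by Hall
to \cite{Smy13}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Counting moduli}

Let $\Omega\supset k$ be algebraically closed and let $C$ be a curve over $\Omega$. We say
that $C$ \emph{generates} $\Omega$ if the following holds: whenever $\Omega'\supset\Omega$
is algebraically closed and $C_{\Omega'}$ descends to an algebraically closed subfield
$k'\subset\Omega'$, we have $\Omega\subset k'$.

\begin{lemma}\label{lem:count}
Let $C$ be a singular curve in $\cV_g(\Omega)$ with geometrically finite automorphism
group. Suppose that $C$ generates $\Omega$ and that $\trdeg_k\Omega=3g-3$. Then $C$ is not
smoothable, and it defines the generic point of an irreducible component of $\cV_{g,k}$.
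\end{lemma}

\begin{proof}
Choose an affine $W$-scheme $T$ of finite type and a smooth map $T\to\cU_{g,W}$ of pure
relative dimension $e$ whose image contains $C$. Let $T^\circ$ be the preimage of $\cM_g$,
and let $\ovl T$ be its closure, which is the preimage of $\cV_g$. The scheme $T^\circ$ is
smooth over $W$ of relative dimension $3g-3+e$. Hence $\ovl T$ is $W$-flat and
$\dim\ovl T_k\leq3g-3+e$.

The algebraic space $P=T\times_{\cU_{g,W}}\Spec\Omega$ is nonempty and smooth of dimension
$e$ over $\Omega$. The map $P\to T_\Omega$ has finite geometric fibers, by the hypothesis
on automorphisms. A geometric generic point of $P$ therefore gives an algebraically closed
field $\Omega'\supset\Omega$ and a point $t\in T(\Omega')$, whose coordinates have
transcendence degree $e$ over $\Omega$, and whose curve is isomorphic to $C_{\Omega'}$. Let
$k'\subset\Omega'$ be the algebraic closure of the field generated over $k$ by these
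coordinates. Then $C_{\Omega'}$ descends to $k'$, so $\Omega\subset k'$ and
$\trdeg_kk'=3g-3+e$.

It follows that the image of $t$ is a generic point of $\ovl T_k$. It does not lie in the
open subset $T_k^\circ$, because $C$ is singular, and so it does not lie in the closure of
$T^\circ_k$. Both assertions follow, as smooth maps are open and generizing.
\end{proof}

\subsection{Contractions and regular differentials}

Let $C$ be an integral projective curve of arithmetic genus $g$ over an algebraically
closed field, with normalization $D$. We write $V(C)$ for the space of rational
differentials $\eta$ on $D$ such that
\[
\sum_{q\mapsto x}\res_q(f\eta)=0\qquad\text{for all closed points }x\in C
\text{ and all }f\in\cO_{C,x}.
\]
By Rosenlicht's duality theorem, $\dim V(C)=g$ \cite[Chapter IV]{Ser88}. The formation of
$V(C)$ commutes with extension of the algebraically closed ground field.

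\begin{lemma}\label{lem:contract}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field. Let
$\cY/R$ be a stable curve of genus $g$ with smooth generic fiber, whose special fiber is
the union of two smooth components $Z$ and $D$ meeting in a set $Q$ of at least two points.
\begin{enumerate}
\item There is a flat projective curve $\cC/R$ with the same generic fiber, whose special
fiber $C$ is integral with normalization $D$. It has one singular point, and the preimage
of that point in $D$ is $Q$.
\item If $\eta$ is a section of $\omega_{\cY/R}$ over $\cY\setminus Z$, then
$\eta|_D\in V(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $\cY$ is normal. Since $R$ is henselian, there is a morphism $\cY\to\cC$ to a
normal flat projective $R$-curve which contracts $Z$ to a point $x$ and is an isomorphism
elsewhere \cite[\S6.7]{BLR90}. The special fiber $C$ is irreducible and generically
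reduced. It has no embedded points because $\cC$ is normal. This proves (1).

For (2), choose a section $\sigma$ of $\cC$ through a smooth point of $C$. It is an ample
divisor, so $\cC\setminus\sigma$ is affine. Let $f$ be a function on $\cC\setminus\sigma$.
On the generic fiber, $f\eta$ is regular away from $\sigma$, and hence has residue zero at
$\sigma$. Expanding $f\eta$ in a local parameter along $\sigma$ and reducing, we see that
$(f\eta)|_D$ also has residue zero there. The residue theorem on $D$ then gives
$\sum_{q\in Q}\res_q((f\eta)|_D)=0$. The functions $f|_C$ approximate every element of
$\cO_{C,x}$ to arbitrary order, and $\eta|_D$ is regular outside $Q$. This proves (2).
\end{proof}

\subsection{Regularity}\label{sec:reg}

We use two facts about a closed subscheme $X$ of projective space over a field.

First, the Hilbert polynomial of $X$ can be written uniquely as
$\sum_{i=1}^r\binom{t+b_i-i+1}{b_i}$ with $b_1\geq\dots\geq b_r\geq0$, and the ideal sheaf
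$\cI_X$ is then $r$-regular. This is Gotzmann's regularity theorem \cite{Got78},
\cite[\S4.3]{BH98}. The number of $i$ with $b_i=j$ is $j!$ times the coefficient of $t^j$
that remains after subtracting the terms with $b_i>j$. Therefore, if $\dim X\leq3$ and the
coefficients of the Hilbert polynomial have absolute value at most $\lambda\geq2$, then
$r\leq\lambda^{O(1)}$.

Second, suppose that $\cI_X$ is $r$-regular, and let $I$ be the saturated homogeneous
ideal of $X$. Then $I_{\geq r}$ has a linear free resolution \cite{EG84}. In particular it
is generated by $I_r$, and the relations among a basis of $I_r$ are generated by the linear
ones.

\section{Non-liftable curves in projective space}\label{sec:nonlift}

In this section, we construct non-liftable admissible pairs whose genus is bounded by a
power of $\log p$. The result is Proposition \ref{prop:pairs}.

\subsection{A configuration of lines}

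The binary expansion of $p$ gives integers $1=a_0<a_1<\dots<a_v=p$, with $v\leq2\log_2p$,
such that every $a_i$ with $i\geq1$ is a sum of two earlier terms, possibly equal. Let
$\Xi\subset\F_p$ be the set of their residues. It contains $0$ and $1$.

Let $\Pi=\bP^2_k$, with affine coordinates $x,y$. Let $\mathscr L$ consist of the line at
infinity and the lines
\[
x=a,\qquad y=a,\qquad x+y=a\qquad(a\in\Xi).
\]
Let $\Gamma$ be the set of points lying on at least two lines of $\mathscr L$. We put
$\ell=\#\mathscr L$ and $\nu=\#\Gamma$, so that $7\leq\ell\leq10\log_2p$ and
$\nu\leq\ell^2$.

\begin{lemma}\label{lem:staudt}
Let $\Lambda$ be an Artinian local ring with residue field $k$. Suppose that the points of
$\Gamma$ and the lines of $\mathscr L$ lift to $\bP^2_\Lambda$, with all incidences
preserved. Then $p=0$ in $\Lambda$.
\end{lemma}

\begin{proof}
The points at infinity of the two axes, together with $(0,0)$ and $(1,1)$, belong to
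$\Gamma$ and form a projective frame. We change coordinates so that their lifts are the
standard ones. The line at infinity then has its standard lift. The lines $x=a$ and $y=a$
lift to $x=\alpha(a)$ and $y=\beta(a)$, for functions $\alpha,\beta:\Xi\to\Lambda$ which
preserve $0$ and $1$. Thus $(a,b)\in\Xi^2$ lifts to $(\alpha(a),\beta(b))$.

The lift of $x+y=1$ contains $(1,0)$ and $(0,1)$, so it is standard, and so is its point at
infinity. Hence $x+y=a$ lifts to $x+y=\gamma(a)$ for some $\gamma(a)\in\Lambda$. This line
contains the lifts of $(a,0)$ and $(0,a)$, so $\alpha=\beta=\gamma$. The incidence of
$(a,b)$ with $x+y=a+b$ gives $\alpha(a+b)=\alpha(a)+\alpha(b)$ whenever $a,b,a+b\in\Xi$. By
induction, $\alpha(a_i\bmod p)=a_i$ in $\Lambda$. For $i=v$ this reads $0=p$.
\end{proof}

\subsection{A threefold}

Embed $\Pi$ as a plane in $\bP^3_k$. Let $X_1\to\bP^3_k$ be the blow-up of $\Gamma$, with
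exceptional divisor $F_1=\sum_{P\in\Gamma}F_P$. The strict transforms $\tld L$ of the lines
$L\in\mathscr L$ are pairwise disjoint. Let $X\to X_1$ be the blow-up of their union, with
exceptional divisor $F_2$. The following argument is that of \cite{AZ17}.

\begin{lemma}\label{lem:threefold}
If $X$ has a flat deformation over an Artinian local ring $\Lambda$ with residue field $k$,
then $p=0$ in $\Lambda$.
\end{lemma}

\begin{proof}
We recall how to blow down a deformation; see \cite{LS14}. Suppose that $f:U\to U'$ is
proper, with $f_*\cO_U=\cO_{U'}$ and $R^1f_*\cO_U=0$. If $U_\Lambda$ is a flat deformation
of $U$, then $f_*\cO_{U_\Lambda}$ is the structure sheaf of a flat deformation $U'_\Lambda$
of $U'$, and $f$ extends to $U_\Lambda\to U'_\Lambda$.

Let $f$ be the blow-up of a smooth variety along a smooth center $G$ of codimension at
least two, with exceptional divisor $F$. The sheaf $\cO_F(F)$ is $\cO(-1)$ on the fibers of
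$F\to G$, so $H^1(F,\cO_F(F))=0$. Thus $F$ lifts to a flat divisor
$F_\Lambda\subset U_\Lambda$. Blowing down both $U_\Lambda$ and $F_\Lambda$ gives a flat
deformation $G_\Lambda$ and a morphism $G_\Lambda\to U'_\Lambda$ through which
$F_\Lambda\to U'_\Lambda$ factors. The morphism $G_\Lambda\to U'_\Lambda$ is a closed
immersion, since its reduction is one.

Applying this to $X\to X_1$, we obtain a deformation $\cX_1$ of $X_1$ containing flat lifts
$\tld L_\Lambda$ of the curves $\tld L$. Applying it to $X_1\to\bP^3_k$, and using the
rigidity of projective space, we obtain a morphism $\cX_1\to\bP^3_\Lambda$ which sends a
lift $\cF_P$ of each $F_P$ to a section $P_\Lambda$. The map $\tld L_\Lambda\to\bP^3_\Lambda$
is a closed immersion, so its image is a line $L_\Lambda$. If $P\in L$, then $\tld L$ and
$F_P$ meet transversally in one point. Hence $\tld L_\Lambda\cap\cF_P$ is a section, and
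$P_\Lambda\subset L_\Lambda$. We now project from a section of $\bP^3_\Lambda$ whose
reduction is not on $\Pi$, and apply Lemma \ref{lem:staudt}.
\end{proof}

\begin{lemma}\label{lem:bounds}
There are a very ample divisor $H$ on $X$ and an integer $r\geq1$ such that $r$, $H^3$ and
$|K_X\cdot H^2|$ are at most $\ell^{O(1)}$, and such that in the embedding by $|H|$ the
sheaves $\cI_X$ and $\omega_X$ are $r$-regular.
\end{lemma}

\begin{proof}
Let $H_0$ be the hyperplane class of $\bP^3$; we omit pullbacks from the notation. The sheaf
$\cI_\Gamma(\nu)$ is globally generated, so $H_1=(\nu+1)H_0-F_1$ is very ample on $X_1$. The
planes through $L$ generate $\cI_{\tld L}(H_0-\sum_{P\in L\cap\Gamma}F_P)$, and each
$H_0-F_P$ is base point free. Thus $\cI_{\tld L}(H_1)$ is globally generated. Taking the
product over $L$, we see that $H=bH_1-F_2$ is very ample on $X$, where $b=\ell+1$.

If $L$ contains $\nu_L$ points of $\Gamma$, then $\tld L\cong\bP^1$ has conormal bundle
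$\cO(\nu_L-1)^{\oplus2}$ and $H_1$-degree $\nu+1-\nu_L$. The Hilbert polynomial of $(X,H)$
is therefore
\begin{multline*}
\Phi(t)=\binom{b(\nu+1)t+3}{3}-\nu\binom{bt+2}{3}\\
-\sum_{L\in\mathscr L}\ \sum_{j=0}^{t-1}(j+1)\big(j(\nu_L-1)+bt(\nu+1-\nu_L)+1\big).
\end{multline*}
Its coefficients are bounded by $\ell^{O(1)}$. The two leading ones are $H^3/6$ and
$-K_X\cdot H^2/4$.

The strict transform of $\Pi$ has class $H_0-F_1-F_2$, and
\[
-K_X=4H_0-2F_1-F_2=2(H_0-F_1-F_2)+2H_0+F_2.
\]
So there is an effective divisor $G\in|-K_X|$. By Serre duality its Hilbert polynomial is
$\Phi(t)+\Phi(-t)$. By \S\ref{sec:reg}, the ideal sheaves $\cI_X$ and $\cI_G$ in the ambient
projective space are $r$-regular for some $r\leq\ell^{O(1)}$. The exact sequence
$0\to\cI_X\to\cI_G\to\omega_X\to0$ shows that $\omega_X$ is $r$-regular as well.
\end{proof}

\subsection{Complete intersection curves}

We embed $X$ by $|H|$ and put
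\[
m_0=\max\{2r+1,\ 2+|K_X\cdot H^2|\}\leq\ell^{O(1)}.
\]

\begin{prop}\label{prop:pairs}
For every $m\geq m_0$ there is a non-liftable admissible pair $(Z,E)$ over $k$ for which the
degree $n$ of $E$ and the genus $h$ of $Z$ are given by
\[
n=m^2\big((2m-1)H^3+K_X\cdot H^2\big),\qquad 2h-2=n+m^2H^3.
\]
\end{prop}

\begin{proof}
Let $Z$ be the intersection of $X$ with two general hypersurfaces of degree $m$. It is a
smooth curve by Bertini's theorem. By Lemma \ref{lem:bounds} and Serre duality,
$H^i(X,\cO(-t))=0$ for $i\leq2$ and $t\geq r$. The Koszul resolution of $\cO_Z$ then gives
\begin{equation}\label{eq:restriction}
H^0(X,\cO(j))\xrightarrow{\ \sim\ }H^0(Z,\cO(j))\qquad\text{for }j\leq r+1.
\end{equation}
In particular $Z$ is connected and is embedded by the complete linear system of
$A=\cO_Z(1)$.

The sheaf $\omega_X(r)$ is globally generated, so
$\omega_Z\otimes A^{-1}=\omega_X(2m-1)|_Z$ is very ample. Let $E$ be a reduced member of its
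linear system. Then $A\cong\omega_Z(-E)$, and $n$ and $h$ are as stated. Moreover,
\[
n-m\deg A=m^2\big((m-1)H^3+K_X\cdot H^2\big)>0.
\]
Since $\cI_Z(m)$ is globally generated, $\cN$ embeds in a direct sum of copies of
$A^{\otimes m}$. Thus $H^0(Z,\cN(-E))=0$, and $(Z,E)$ is admissible.

Suppose that the embedded curve $Z$ has a flat lift $\cZ$ over a discrete valuation ring $R$
which is a finite extension of $W$. Let $\mathsf S$ be the homogeneous coordinate ring of the
ambient projective space over $R$. Let $\tld I\subset\mathsf S$ be the ideal of $\cZ$, and
let $I\subset\mathsf S\otimes k$ be the ideal of $X$.

Let $j\in\{r,r+1\}$. By regularity and \eqref{eq:restriction}, the map
$\mathsf S_j\otimes k\to H^0(Z,\cO(j))$ is surjective with kernel $I_j$. It factors through
$H^0(\cZ,\cO(j))\otimes k$, which injects into $H^0(Z,\cO(j))$. By Nakayama's lemma,
$\mathsf S_j$ surjects onto the free module $H^0(\cZ,\cO(j))$. Therefore $\tld I_j$ is a
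direct summand of $\mathsf S_j$ with reduction $I_j$.

The multiplication map $\mathsf S_1\otimes\tld I_r\to\tld I_{r+1}$ is a map of free modules
whose reduction is surjective. Hence it is split surjective, and every linear relation among
the elements of $I_r$ lifts. By \S\ref{sec:reg}, all relations lift. It follows that
$\mathsf S/(\tld I_r)$ is $R$-flat, so that $\Proj\mathsf S/(\tld I_r)$ is a flat lift of
$X$. Its base change to $R/p^2$ contradicts Lemma \ref{lem:threefold}.
\end{proof}

\section{Degenerations along Brill--Noether loci}\label{sec:deg}

The goal of this section is to turn a non-liftable admissible pair into a curve satisfying
the hypotheses of Lemma \ref{lem:count}.

\subsection{A family of stable curves}\label{sec:family}

\begin{setup}\label{setup}
We fix a non-liftable admissible pair $(Z_0,E_0)$ over $k$, with $Z_0$ of genus $h$ and $E_0$
of degree $n$, and we put $\kappa=h^0(\omega_{Z_0}(-E_0))$. We fix $g\geq h+n-1$. Let $D_0$ be
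a smooth curve of genus $g-h-n+1$, and let $Y_0$ be obtained by gluing the points of $E_0$ to
$n$ distinct points of $D_0$. It is a stable curve of genus $g$.
\end{setup}

By the deformation theory of stable curves \cite[\S1]{DM69}, there is an affine \'etale
neighborhood $(B,b_0)$ of $Y_0$ in $\ovl{\cM}_{g,W}$ with the following properties. It has
\'etale coordinates $t_1,\dots,t_{3g-3}$ over $W$, and the universal curve is \'etale locally
given by $x_iy_i=t_i$ near its $i$-th node, for $1\leq i\leq n$. The curve is smooth where
$t_1\cdots t_n\neq0$. Over $\Delta=\{t_1=\dots=t_n=0\}$ it is the union of two smooth families
glued along $n$ sections.

We make the substitution
\[
t_i=c_i\tau\quad(1\leq i\leq n),\qquad c_1=1,\quad c_2,\dots,c_n\text{ invertible}.
\]
This defines an affine scheme $B'\to B$ which is smooth over $W$ of relative dimension $3g-3$.
The divisor $S=\{\tau=0\}$ is $\Delta\times\bG_m^{n-1}$. We choose a $k$-point $s_0\in S$ over
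$b_0$. From now on we freely replace $B'$ by a connected affine open neighborhood of $s_0$. In
particular $B'$ is integral.

Let $\cY\to B'$ be the pulled back family, and write $\cY_S=\cZ\cup\cD$. Near the $i$-th node
we have $x_iy_i=c_i\tau$, with $\cZ=\{y_i=0\}$ and $\cD=\{x_i=0\}$. So $\cZ$ and $\cD$ are
Cartier divisors on $\cY$ whose sum is the divisor of $\tau$. For a geometric point $s$ of $S$,
we write $Y_s=Z_s\cup D_s$. The nodes form divisors $E_s=\sum z_i$ on $Z_s$ and $Q_s=\sum q_i$
on $D_s$. We put $A_s=\omega_{Z_s}(-E_s)$.

Let $\cL_1=\omega_{\cY/B'}(\cZ)$ and $\cL_2=\omega_{\cY/B'}(2\cZ)$. Multiplication by $\tau$
identifies $\cO(\cZ)$ with $\cO(-\cD)$. Using this identification on $Z_s$, we obtain
\begin{equation}\label{eq:twists}
\begin{aligned}
\cL_1|_{D_s}&=\omega_{D_s}(2Q_s),&\qquad \cL_1|_{Z_s}&\cong\omega_{Z_s},\\
\cL_2|_{D_s}&=\omega_{D_s}(3Q_s),&\cL_2|_{Z_s}&\cong A_s.
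\end{aligned}
\end{equation}
The line bundle $\cL_2|_{Y_s}$ is thus given by gluing isomorphisms
\[
\gamma_i:A_s|_{z_i}\xrightarrow{\ \sim\ }\omega_{D_s}(3Q_s)|_{q_i}.
\]

\begin{lemma}\label{lem:gluing}
Let $b$ be a geometric point of $\Delta$, with curve $Y_b$, and let $S_b$ be the fiber of $S$
over $b$. The morphism $S_b\to\Pic(Y_b)$ given by $s\mapsto\cL_2|_{Y_s}$ has finite fibers.
\end{lemma}

\begin{proof}
The local generator $1/y_i$ of $\cO(\cZ)$ corresponds to the generator $\tau/y_i=x_i/c_i$ of
$\cO(-\cD)$. The coordinates $x_i,y_i$ and the dualizing sheaf are pulled back from the family
over $B$. Hence, as $s$ varies in $S_b$, the isomorphism $\gamma_i$ is $c_i^2$ times a fixed
isomorphism. The class of the glued bundle determines $(\gamma_i)_i$ up to a common scalar.
Since $c_1=1$, it determines every $c_i^2$.
\end{proof}

\subsection{The Brill--Noether locus}

For a geometric point $s$ of $S$, the vanishing of $H^1(\omega_{D_s}(Q_s))$ gives an exact
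sequence
\[
0\to H^0(\omega_{D_s}(Q_s))\to H^0(Y_s,\cL_1)\to H^0(\omega_{Z_s})\to0.
\]
The outer terms have dimensions $g-h$ and $h$. On the fibers outside $S$, the bundle $\cL_1$ is
the canonical bundle. So $h^0(\cL_1)=g$ on every fiber. By Grauert's theorem,
$M=H^0(\cY,\cL_1)$ is locally free of rank $g$, and its fibers are the spaces of sections on
the fibers of $\cY$. Likewise, $M'=H^0(\cD,\cL_1|_\cD)$ is locally free over $S$, with fibers
$H^0(\omega_{D_s}(2Q_s))$.

Consider the restriction map $M/\tau M\to M'$. By \eqref{eq:twists}, its kernel at $s$ is
identified with $H^0(A_s)$ by restriction to $Z_s$. In particular its rank at $s_0$ is
$g-\kappa$. After shrinking $B'$, we can choose a basis
\[
\theta_1,\dots,\theta_{g-\kappa},\ \eta_1,\dots,\eta_\kappa
\]
of $M$ and elements $\xi_l\in M'$, such that the $\theta_j|_\cD$ and the $\xi_l$ together form a
basis of $M'$ and
\begin{equation}\label{eq:delta}
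\eta_a|_\cD=\sum_l\delta_{al}\,\xi_l
\end{equation}
for some functions $\delta_{al}$ on $B'$. Then $h^0(A_s)=\kappa-\rk\delta(s)$. The closed subset
\[
\Sigma=\{\tau=0,\ \delta_{al}=0\text{ for all }a,l\}\subset B'
\]
contains $s_0$. Over $\Sigma$, the $\eta_a$ restrict to sections of the family of line bundles
$A_s$, and they give a basis of $H^0(A_s)$ at every point.

\begin{lemma}\label{lem:vertical}
After shrinking $B'$, the set $\Sigma$ is contained in $B'_k$, and $(Z_s,E_s)$ is admissible for
every geometric point $s$ of $\Sigma$.
\end{lemma}

\begin{proof}
The $\eta_a$ embed $Z_0$ in $\bP^{\kappa-1}$. Hence they embed $\cZ_\Sigma$ in
$\bP^{\kappa-1}_\Sigma$ over a neighborhood of $s_0$. Admissibility near $s_0$ follows by
semicontinuity.

Suppose that a component of $\Sigma$ through $s_0$ dominates $\Spec W$. Then $s_0$ lifts to a
point of $\Sigma$ with values in a discrete valuation ring which is a finite extension of $W$.
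Pulling back the embedded family gives a lift of $Z_0\subset\bP^{\kappa-1}$, contrary to Setup
\ref{setup}. It remains to remove the components of $\Sigma$ which do not contain $s_0$.
\end{proof}

Choose an affine open subset $U\subset\cY$ containing the nodes of $Y_{s_0}$. After shrinking
$B'$, we may assume that it contains the nodes of every $Y_s$. Lift $\xi_l|_{U\cap\cD}$ to
$\tld\xi_l\in H^0(U,\cL_1)$. By \eqref{eq:delta}, the difference
$\eta_a-\sum_l\delta_{al}\tld\xi_l$ is a section of $\cL_1(-\cD)=\tau\cL_2$. So we can write
\begin{equation}\label{eq:zeta}
\eta_a=\tau\zeta_a+\sum_l\delta_{al}\,\tld\xi_l,\qquad\zeta_a\in H^0(U,\cL_2).
\end{equation}

\begin{lemma}\label{lem:poles}
Let $s$ be a geometric point of $\Sigma$. The rational differential $\zeta_a|_{D_s}$ has at most
triple poles along $Q_s$, and its value in $\omega_{D_s}(3Q_s)|_{q_i}$ is
$\gamma_i(\eta_a(z_i))$. The differentials $\theta_j|_{D_s}$, $\xi_l|_{D_s}$ and
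$\zeta_a|_{D_s}$, taken together, are linearly independent.
\end{lemma}

\begin{proof}
We have $\delta(s)=0$. So \eqref{eq:zeta} shows that the section $\tau\zeta_a$ of
$\cL_1(-\cD)|_{Z_s}\cong A_s$ maps to $\eta_a|_{Z_s}$ under the injection
$A_s\to\omega_{Z_s}$. In other words, $\zeta_a|_{Z_s}=\eta_a|_{Z_s}$ as sections of $A_s$ over
$U\cap Z_s$. The two restrictions of $\zeta_a$ agree at the nodes, which proves the first
assertion.

The $\theta_j$ and $\xi_l$ are independent and have at most double poles. The triple pole
coefficients of the $\zeta_a$ are independent, because $\deg A_s<n$ implies that
$H^0(A_s)\to A_s|_{E_s}$ is injective.
\end{proof}

\subsection{The limit curve}

Let $\mathsf A$ be the subring of the function field of $B'$ generated by $\cO(B')$ and the
ratios
\[
u_{al}=\delta_{al}/\tau.
\]

\begin{lemma}\label{lem:valuation}
There is a height one prime $\fp\subset\mathsf A$ lying over a point of $\Sigma$, whose residue
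field has transcendence degree $3g-3$ over $k$.
\end{lemma}

\begin{proof}
Consider the valuation given by the order of vanishing in the regular local ring
$\cO_{B',s_0}$. The function $\tau$ has order $1$, and every $\delta_{al}$ has order at least
$1$. The valuation is therefore nonnegative on $\mathsf A$, and $\tau$ is not a unit of
$\mathsf A$.

Let $\fp$ be a minimal prime over $\tau\mathsf A$. It has height one and contains every
$\delta_{al}=\tau u_{al}$, so it lies over $\Sigma$. By Lemma \ref{lem:vertical} it contains
$p$. Hence it is a generic point of the special fiber of $\Spec\mathsf A$. This scheme is
integral, flat and of finite type over $W$, with generic fiber of dimension $3g-3$. Its special
fiber therefore has pure dimension $3g-3$.
\end{proof}

Let $\Omega$ be an algebraic closure of the residue field of $\fp$. Let $s\in\Sigma(\Omega)$ be
the corresponding point, and let $\ovl u_{al}\in\Omega$ be the residue of $u_{al}$. By
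construction, $\Omega$ is algebraic over the field generated by the coordinates of $s$ and the
$\ovl u_{al}$. We drop the subscript $s$ from $Y,Z,D,E,Q$ and $A$.

Choose a complete discrete valuation ring $R$ containing and dominating $\mathsf A_\fp$, with
residue field $\Omega$. Since $\tau\neq0$ in $R$, the generic fiber of $\cY_R$ is smooth. Let $C$
be the curve obtained from $\cY_R$ by Lemma \ref{lem:contract}. It is an integral curve in
$\cV_g(\Omega)$ with one singular point, at which it has $n$ branches.

\begin{prop}\label{prop:differentials}
The space $V(C)$ has a basis consisting of the $\theta_j|_D$ and the differentials
\[
\varphi_a=\zeta_a|_D+\sum_l\ovl u_{al}\,\xi_l|_D\qquad(1\leq a\leq\kappa).
\]
\end{prop}

\begin{proof}
On $\cY_R\setminus Z$, both $\cL_1$ and $\cL_2$ agree with the dualizing sheaf. So
$\theta_j|_D\in V(C)$ by Lemma \ref{lem:contract}(2). The differential $\eta_a/\tau$ is regular on
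the generic fiber. By \eqref{eq:zeta}, it equals $\zeta_a+\sum_lu_{al}\tld\xi_l$ near the generic
point of $D$. By normality it is regular on $\cY_R\setminus Z$, and so $\varphi_a\in V(C)$. These
$g$ elements of $V(C)$ are independent by Lemma \ref{lem:poles}.
\end{proof}

\subsection{Recovering the parameters}

We can now show that the contraction loses no moduli.

\begin{prop}\label{prop:recover}
The curve $C$ generates $\Omega$.
\end{prop}

\begin{proof}
Let $\Omega'\supset\Omega$ be algebraically closed, and suppose that $C_{\Omega'}$ descends to an
algebraically closed subfield $k'$. We extend all scalars to $\Omega'$. The descent of $C$ gives
$k'$-structures on its normalization $D$, on the points $q_i$, and on $V(C)$. We must show that $s$
and the $\ovl u_{al}$ are $k'$-rational.

\emph{Step 1: the pair $(Y,\cL_2|_Y)$ descends to $k'$.} Let $\ovl V$ be the quotient of $V(C)$ by
the subspace of differentials with at most double poles. This space is defined over $k'$, together
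with the maps
\[
\epsilon_i:\ovl V\to\omega_D(3Q)|_{q_i}\qquad(1\leq i\leq n).
\]
By Proposition \ref{prop:differentials} and Lemma \ref{lem:poles}, sending $\varphi_a$ to
$\eta_a|_Z$ defines an isomorphism $\ovl V\cong H^0(Z,A)$. Under it, $\epsilon_i$ is evaluation at
$z_i$ followed by $\gamma_i$. We thus obtain an embedding $Z\subset\bP(\ovl V)$ with
$\cO(1)|_Z=A$, in which $z_i$ is the $k'$-rational point defined by the quotient $\epsilon_i$.

The subschemes of $\bP(\ovl V)$ which contain all the $z_i$ are parametrized by a closed subscheme
of the Hilbert scheme, defined over $k'$. Its tangent space at $Z$ is $H^0(Z,\cN(-E))$, which
vanishes by Lemma \ref{lem:vertical}. So $Z$ is an isolated point of this scheme over $\Omega'$,
and is therefore defined over $k'$. The same is then true of $A=\cO(1)|_Z$. Finally, $\gamma_i$ is
the isomorphism between two $k'$-rational quotients of $\ovl V$ with the same kernel, so it is
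$k'$-rational. Gluing gives a stable curve $Y'$ and a line bundle $\cL'$ over $k'$ whose base change
is $(Y,\cL_2|_Y)$.

\emph{Step 2: the point $s$ is $k'$-rational.} Let $b\in B(\Omega')$ be the image of $s$. Together
with the isomorphism $Y_b\cong Y'_{\Omega'}$, it defines an $\Omega'$-point of
$B\times_{\ovl{\cM}_{g,W}}\Spec k'$. This fiber product is \'etale over $k'$. Hence both $b$ and the
isomorphism are defined over $k'$. In particular, the $k'$-structure on $D$ coming from $b$ is the
one we started with. The $k'$-morphism $S_b\to\Pic(Y_b)$ sends $s$ to the $k'$-point $\cL'$. By Lemma
\ref{lem:gluing}, $s$ is a $k'$-point.

\emph{Step 3: the $\ovl u_{al}$ lie in $k'$.} By Step 2, the differentials $\zeta_a|_D$ and
$\xi_l|_D$ are defined over $k'$. For each $a$, the condition
\[
\zeta_a|_D+\sum_lw_l\,\xi_l|_D\in V(C)
\]
is therefore a system of linear equations over $k'$ in the unknowns $w_l$. By Proposition
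\ref{prop:differentials} and Lemma \ref{lem:poles}, the space $V(C)$ meets the span of the
$\xi_l|_D$ trivially. So the solution $w_l=\ovl u_{al}$ is unique, and it lies in $k'$.
\end{proof}

\begin{thm}\label{thm:construction}
In Setup \ref{setup}, the stack $\cV_{g,k}$ has an irreducible component whose geometric generic
point is a non-smoothable integral curve with one singular point, at which it has $n$ branches.
\end{thm}

\begin{proof}
An automorphism of $C$, over any algebraically closed extension of $\Omega$, is determined by the
induced automorphism of $D$, which preserves $Q$. Since $n\geq3$, there are finitely many of these.
By Lemma \ref{lem:valuation} and Proposition \ref{prop:recover}, Lemma \ref{lem:count} applies
to $C$.
\end{proof}

\begin{rmk}
The maximal ideal of the singular point of $C$ lowers the pole order on every branch. The stalk of
the dualizing sheaf of $C$ at that point therefore needs at least $\dim\ovl V=\kappa\geq2$
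generators. In particular, $C$ is not Gorenstein.
\end{rmk}

\section{Applications}\label{sec:app}

\subsection{Components of the special fiber}

\begin{thm}\label{thm:components}
There is an absolute constant $c\geq1$ such that, for every prime $p$, every $N\geq1$ and every
$g\geq(2N\log_2p)^c$, the stack $\cV_{g,k}$ has at least $N$ irreducible components whose geometric
generic points are non-smoothable integral curves with one singular point.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:pairs} with $m=m_0,\dots,m_0+N-1$. The degree $n$ is a strictly
increasing function of $m\geq m_0$, so we obtain $N$ pairs with distinct values of $n$. By Lemma
\ref{lem:bounds} and the bound $\ell\leq10\log_2p$, each pair satisfies
\[
h+n\leq(N\ell)^{O(1)}\leq(2N\log_2p)^c
\]
for a suitable absolute constant $c$. Theorem \ref{thm:construction} gives one component for each
pair. These components are distinct, since their generic curves have different numbers of branches.
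\end{proof}

\subsection{Curves over number fields}

Fix $d\geq2g+1$. Let $\cH$ be the open subscheme of the Hilbert scheme of $\bP^{d-g}_\Z$ which
parametrizes geometrically integral curves of degree $d$ and arithmetic genus $g$ with
$H^1(\cO(1))=0$. Let $\cH^\circ$ be the locus of smooth curves, and let $\ovl\cH$ be its closure in
$\cH$.

The map $\cH\to\cU_g$ is smooth. Indeed, line bundles on a curve extend to any infinitesimal
deformation, and so do their sections when $H^1$ vanishes. Its image contains every integral curve,
since on such a curve a line bundle of degree at least $2g+1$ is very ample and has no higher
cohomology \cite{CFHR99}. Thus $\ovl\cH$ is the preimage of $\cV_g$, and the closure of
$\cH^\circ_{\F_p}$ is the locus of smoothable curves in $\cH_{\F_p}$.

\begin{thm}\label{thm:numberfield}
Let $g\geq(2\log_2p)^c$.
\begin{enumerate}
\item The open subscheme $\cH^\circ_{\F_p}$ is not dense in $\ovl\cH_{\F_p}$.
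\item There are a number field $K$, a prime $\fp\mid p$ of $K$, and a flat projective curve over
$\cO_{K,\fp}$ whose generic fiber is smooth of genus $g$ and whose geometric special fiber is
integral and not smoothable.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{thm:components} and the preceding discussion. For (2), choose a
closed point $x\in\ovl\cH_{\F_p}$ outside the closure of $\cH^\circ_{\F_p}$. The open subset
$\cH^\circ[1/p]$ is dense in $\ovl\cH$, so there is an integral one-dimensional closed subscheme of
$\ovl\cH$ which passes through $x$ and meets $\cH^\circ[1/p]$. This subscheme dominates $\Spec\Z$,
so its function field is a number field $K$. The local ring of its normalization at a point over $x$
is of the form $\cO_{K,\fp}$. We pull back the universal curve to this ring.
\end{proof}

\begin{cor}\label{cor:local}
For every prime $p$, there is a reduced curve singularity over $\ovl{\F}_p$ which has a smoothing
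over a discrete valuation ring of mixed characteristic and has no smoothing in characteristic $p$.
\end{cor}

\begin{proof}
A reduced projective curve with $H^1(\cO(1))=0$ is smoothable if each of its singularities is
smoothable \cite[\S29]{Har10}. So some singularity of the special fiber in Theorem
\ref{thm:numberfield}(2) is not smoothable over $\ovl{\F}_p$. The given family, pulled back to the
strict henselization of $\cO_{K,\fp}$, smooths it in mixed characteristic.
\end{proof}

\begin{rmk}\label{rmk:finite}
The genus has to depend on $p$. For fixed $g$, the scheme $\ovl\cH$ is of finite type over $\Z$, and
$\cH^\circ_\Q$ is dense in $\ovl\cH_\Q$. Density of an open subscheme in the fibers is a constructible
condition on the base. So $\cH^\circ_{\F_p}$ is dense in $\ovl\cH_{\F_p}$ for all but finitely many
$p$, and for these primes every integral curve in $\cV_{g,k}$ is smoothable.
\end{rmk}

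\end{document}
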